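\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notations}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\gm{{\mathbb G}_m}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\sA{{\mathfrak A}}
\def\sC{{\mathfrak C}}
\def\sD{{\mathfrak D}}
\def\sS{{\mathfrak S}}
\def\bN{{\mathbf N}}
\def\tG{{\tilde\Gamma}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}
\def\Gr{{\rm Gr}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}

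\begin{document}

\title[The range of rationality]{The range of rationality for moduli of elliptic fibrations with fixed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all moduli spaces of Jacobian elliptic surfaces over $\P^1$ with fixed monodromy group and Euler characteristic at most $48$ are rational. The bound is sharp: for every $r\ge5$ the modular curve $X(2r-3)$ is birational to such a moduli space with Euler characteristic $12r$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A complex variety is rational if its function field is purely transcendental. When a moduli space is parametrized by unconstrained forms, its rationality is a question of invariant theory. For binary forms this question was settled by Katsylo and Bogomolov \cite{Kat}, \cite{BK}. Their theorem applies, for instance, to hyperelliptic curves and to Weierstrass fibrations over $\P^1$. Prescribing the monodromy of a fibration imposes equations on the forms, and then even unirationality is in doubt.

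Write $V_j$ for the space of binary forms of degree $j$. Let $U_r\subset V_{4r}\oplus V_{6r}$ be the set of pairs $(g_2,g_3)$ for which
$$y^2=4x^3-g_2x-g_3$$
is a minimal equation and $j=g_2^3/(g_2^3-27g_3^2)$ is nonconstant. Its $\GL_2$-orbits are the non-isotrivial, relatively minimal Jacobian elliptic fibrations over $\P^1$ with topological Euler characteristic $12r$. The monodromy group of such a fibration has finite index in $\SL_2(\Z)$. The pairs whose monodromy group is conjugate to a given $\tG$ form a locally closed subset of $U_r$. A \emph{moduli space} with monodromy $\tG$, also called a monodromy stratum, is the birational quotient by $\GL_2$ of an irreducible component of this subset.

These spaces were introduced by Bogomolov, Petrov and Tschinkel \cite{BPT}, building on \cite{BT}. They proved rationality for $r\le2$, that is, for rational and K3 surfaces, and they expected nonrational examples for $r=3$ \cite[Section 9]{BPT}. Kloosterman \cite{Kl} computed the dimensions of the finer strata given by the singular fibers. Hulek and L\"onne \cite{HL} compared the monodromy strata of K3 surfaces with the root lattice strata. To our knowledge, the rationality question has remained open for all $r\ge3$. We answer it for every $r$.

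\medskip\noindent
{\bf Theorem.} {\em The moduli spaces of Jacobian elliptic surfaces over $\P^1$ with Euler characteristic $12r$ and fixed monodromy group are all rational if and only if $r\le4$.

There is a subgroup of index $6$ in $\SL_2(\Z)$ which, for every $r$ and every odd $d$ with $3\le d\le 2r-3$, has a moduli space birational to $X(d)\times\P^{2r-3-d}$.}

\medskip
Here $X(d)$ is the modular curve of full level $d$. Thus the expected examples with Euler characteristic $36$ do not exist. Rationality first fails at $60$, where the Klein quartic $X(7)$ parametrizes surfaces with singular fibers $7\,{\rm I}_6+6\,{\rm III}$.

\medskip\noindent
{\bf Corollary.} {\em For every $r\ge5$ there is a moduli space of positive dimension which contains, for each number field $K$, only finitely many isomorphism classes of fibrations definable over $K$.}

\begin{rem}
In \cite{BPT} the group $\tG$ is replaced at the outset by its image $\Gamma\subset\PSL_2(\Z)$. We treat the groups with $-1\notin\tG$ separately, since they give ramification conditions over cusps and account for most of the difficult surfaces. The proof does not assume the cases $r\le2$.
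\end{rem}

We now outline the method. As in \cite{BPT}, the $j$-map is factored through a map $f$ to the modular curve of $\Gamma$, and the moduli space is described by a Hurwitz space of such maps. If ramification is prescribed over at most two points, invariant theory suffices. Otherwise we write the target as $\P^1/G$ for an auxiliary finite group $G$ and regard $f$ as a section of a ruled surface. For a suitable $G$ the ramification conditions become linear. When $r\le4$ this leaves a short list of cases, which we parametrize directly.

The ruled surfaces, and their elementary transformations, are familiar from the construction of algebraic isomonodromic deformations by pull-back \cite{Do}, \cite{Ki}. The nonrational examples come from Kani's description \cite{Kan} of genus two covers of an elliptic curve.

Section~\ref{s:covers} treats Hurwitz spaces, and Section~\ref{s:moduli} relates them to elliptic surfaces. Section~\ref{s:comb} lists the cases occurring for $r\le4$. They are handled in Sections~\ref{s:general} and~\ref{s:special}. The two halves of the theorem are proved in Sections~\ref{s:rat} and~\ref{s:nonrat}.

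\section{Finite covers}\label{s:covers}

\begin{nota}
We work over $\C$. We write $\sim$ for birational equivalence and $X/G$ for a model of $\C(X)^G$. The cyclic, dihedral, symmetric and alternating groups are $\sC_n,\sD_n,\sS_n,\sA_n$. We use freely that a unirational variety of dimension at most two is rational, as is a surface fibered in rational curves over a rational curve.

Fix points $p_1,\dots,p_t$ on $M\simeq\P^1$ and partitions $\lambda_i\neq(1^d)$ of $d$. Consider covers $f\colon C\to M$ of degree $d$, with $C\simeq\P^1$, which have profile $\lambda_i$ over $p_i$ and whose other branch points are simple. We call the latter \emph{free} and denote their number by $b$. The isomorphism classes of these covers form a finite unramified cover of the space of $b$-element subsets of $M\setminus\{p_i\}$. A \emph{Hurwitz space} $\cR$ is one of its connected components. Thus $\dim\cR=b$.
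\end{nota}

A \emph{signature} $(m_1,\dots,m_t)$ is the list of ramification indices of a Galois cover $P\to M=P/G$, with $P\simeq\P^1$, unramified outside the $p_i$. Up to order and entries equal to $1$, we use
$$\emptyset,\quad(m,m),\quad(2,2,2),\quad(2,2,3),\quad(2,3,3),$$
with $G=1,\sC_m,\sD_2,\sS_3,\sA_4$. A point of $f^{-1}(p_i)$ of ramification index $a$ is \emph{exceptional} if $a\ne m_i$. Its \emph{exponent} is $\theta=a/m_i$. Let $N=N(m_1,\dots,m_t)$ be the number of exceptional points. The Riemann--Hurwitz formula reads
\begin{equation}\label{e:rh}
2d/|G|=b+2-\sum_{j=1}^N(1-\theta_j).
\end{equation}
Let $\cR'$ be a component of the cover of $\cR$ obtained by numbering the exceptional points.

A \emph{frame} consists of a pointed rational curve $(C,x_1,\dots,x_N)$, a possibly disconnected $G$-cover $\tilde C\to C$ unramified outside the $x_j$, and a $G$-map $\zeta$ from the preimage of $\{x_j\}$ in $\tilde C$ to the preimage of $\{p_i\}$ in $P$. Over a fixed pointed curve, a frame is a tuple of pairs
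$$(g_j,\zeta_j)\in G\times P,\qquad g_j\zeta_j=\zeta_j,\quad g_1\cdots g_N=1,$$
with the $\zeta_j$ over $\{p_i\}$, up to conjugation. So frames form a finite set if $N\le3$, and a finite unramified cover of $M_{0,N}$ if $N\ge3$.

A cover $f\in\cR'$ has a frame: $\tilde C$ is the normalization of $C\times_MP$, and $\zeta$ is the restriction of $\tilde f\colon\tilde C\to P$. Let $\cB$ be the component of the space of frames to which $\cR'$ maps.

A frame in $\cB$ and the exponents define a ruled surface $S\to C$. Away from the $x_j$ it is $(\tilde C\times P)/G$. Near $x_j$, choose a local parameter $u$ and a point $\tilde x$ over $x_j$. Choose a coordinate $z$ on $P$ which vanishes at $\zeta(\tilde x)$ and in which the stabilizer of that point acts by rotations. Then
$$w=z/u^{\theta_j}$$
is invariant under the local monodromy, and we take it as fiber coordinate over $x_j$. The construction still makes sense if $\theta_j$ is replaced by a positive number congruent to it modulo $1$.

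A section $\sigma$ of $S$ is the same as a $G$-map $\tilde f\colon\tilde C\to P$, and it induces a map $f\colon C\to M$. Call $\sigma$ \emph{good} if $w\neq0,\infty$ at every $x_j$, if $\tilde f$ is unramified at all other points over the $p_i$, and if the remaining branch points of $f$ are simple. This is an open condition. Good sections correspond to covers with the given frame and exponents.

The next lemma is the tangency formula for a Riccati foliation; compare \cite{Br}.

\begin{lemm}\label{l:tang}
Suppose that $f$ is nonconstant and maps all $x_j$ into $\{p_i\}$. Then $f$ has at most $\sigma^2+N-2$ branch points outside $\{p_i\}$, with equality if and only if $\sigma$ is good.
\end{lemm}

\begin{proof}
The differential of $\tilde f$ gives a nonzero map from $T_C(-\sum x_j)$ to the normal bundle of $\sigma$. Near $x_j$ it sends $u\partial_u$ to $(uw'+\theta_jw)\partial_w$. In the chart $1/w$ the same formula holds with $-\theta_j$. So the map is regular, and it vanishes at $x_j$ exactly when $w(x_j)\in\{0,\infty\}$. Its other zeros are given by the ramification of $\tilde f$. In all it has $\sigma^2+N-2$ zeros.
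\end{proof}

\begin{prop}\label{p:linear}
Suppose that $N\le b+3$. Then $\cR'\to\cB$ is dominant. Each nonempty fiber is an open subset of a linear system $|\sigma|\simeq\P^{b+3-N}$ on $S$, modulo the automorphisms of the frame.
\end{prop}

\begin{proof}
By Lemma~\ref{l:tang}, the fiber comes from good sections with $\sigma^2=b+2-N\ge-1$. On a Hirzebruch surface the sections with this self-intersection lie in a single linear system, of dimension $\sigma^2+1$. Its good members form a connected family, so they all belong to $\cR'$. Dominance follows by counting dimensions.
\end{proof}

\begin{lemm}\label{l:minimal}
Let $\cB$ be a component of the space of frames with $N\ge4$ and with $\langle g_1,\dots,g_N\rangle$ noncyclic. Let $S$ be constructed from positive nonintegral exponents. For a general frame, $S\simeq{\mathbb F}_0$ or ${\mathbb F}_1$, and a general section of minimal self-intersection is good. In the case of ${\mathbb F}_1$ we have $\cB\sim\cR'$ for a Hurwitz space with these exponents and $b=N-3$.
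\end{lemm}

\begin{proof}
The $g_j$ have no common fixed point, so every section gives a nonconstant $f$. Since $g_j\ne1$, we have $f(x_j)\in\{p_i\}$. Hence $f$ determines the frame and the section up to finitely many choices.

Let $e\le0$ be the minimal self-intersection for a general frame. The pairs consisting of a frame and a minimal section depend on $N-3$ parameters if $e<0$, and on $N-2$ if $e=0$. The general $f$ must have at least that many branch points outside $\{p_i\}$. By Lemma~\ref{l:tang} it has at most $e+N-2$. Therefore $e\ge-1$ and equality holds.
\end{proof}

Suppose that $0<\theta_j<1$. The \emph{flip} at $x_j$ replaces $\zeta_j$ by the other fixed point of $g_j$, and $\theta_j$ by $1-\theta_j$. It maps $\cB$ isomorphically onto a component of the space of frames. The new fiber coordinate is $1/(uw)$. So $S$ undergoes an elementary transformation, and the parity of $\sigma^2$ changes. For $G=\sA_4$, a flip at a point of exponent $1/3$ or $2/3$ moves that point to the other fiber with $m_i=3$.

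\begin{lemm}\label{l:base}
The component $\cB$ attached to $\cR'$ is unirational in each of the following cases:
\begin{enumerate}
\item $N\le3$ or $G=1$;
\item $G$ is cyclic and $\tilde C\to C$ has at most two branch points;
\item $N=4$ and $G=\sC_2$ or $\sD_2$;
\item $t=3$, $G=\sS_3$, $N\le5$, and all parts of the $\lambda_i$ are at most $3$;
\item $t=3$, $G=\sA_4$ and $N=4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Case (1) is clear. In case (2) the cover $\tilde C\to C$ has no moduli and has rational components. Then $\cB$ is parametrized by tuples of points on these components.

For $N=4$, the monodromy of $\cB\to M_{0,4}$ around each of the three punctures is a Dehn twist. For a suitable choice of generators, it conjugates two of the pairs $(g_i,\zeta_i),(g_j,\zeta_j)$ by $g_ig_j$. In case (3) the three twists have order at most $2$, so $\cB$ has genus zero.

(4) Let $Y=\tilde C/\sC_3$, with involution $\iota$. It is branched at the exceptional points of the two fibers with $m_i=2$. Over any other exceptional point $x$, of index $a_x\in\{1,2\}$, the map $\zeta$ amounts to the choice of a point $y_x\in Y$. The cover $\tilde C\to Y$ is given by a divisor class $\eta$ with
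$$3\eta=\sum a_x(y_x-\iota y_x).$$
At a branch point of $Y$ the value of $\zeta$ is forced, because an involution of $\sS_3$ has one fixed point in each of the two fibers. So these data determine the frame.

If $Y$ has at most two branch points, we conclude as in (2). Otherwise $Y$ is an elliptic curve with a level two structure. If $N=4$, then $\cB$ is dominated by the modular curve of $\Gamma(2)$ or of $\Gamma(2)\cap\Gamma_0(3)$, and both have genus zero. If $N=5$, the equation $3\eta=2a_xy_x$ is solved by $(y_x,\eta)=(3\xi,2a_x\xi)$ with $\xi\in Y$. Then $\cB$ is dominated by the Legendre surface, which is rational.

(5) The element $g_ig_j$ has order at most $2$ if its class in $\sA_4/\sD_2=\Z/3$ is zero, and order $3$ otherwise. If one twist has order at most $2$, then $\cB$ has genus zero by Riemann--Hurwitz. Otherwise the four classes are $\pm(1,1,1,0)$, up to order.

In that case, reduce the exponents modulo $1$ and flip so that they become $\frac13,\frac13,\frac13,\frac12$. The first three points then lie over the same $p_i$, as the corresponding $g_j$ are conjugate. Flipping the fourth point if necessary, we may assume $S\simeq{\mathbb F}_1$. By Lemma~\ref{l:minimal} and \eqref{e:rh}, $\cB$ is birational to the space of cubic covers with profiles $(1^3),(3),(2,1)$ and a numbering of the first fiber. These correspond to the numbered fibers of $x^3-x^2$, which form a conic.
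\end{proof}

\begin{defn}
A Hurwitz space is \emph{elementary} if, for some signature, $N\le b+3$ and one of the conditions of Lemma~\ref{l:base} holds.
\end{defn}

\begin{coro}\label{c:elem}
An elementary Hurwitz space with $b\le2$ is rational.
\end{coro}

\begin{proof}
Apply Proposition~\ref{p:linear}. If $N\le3$, a linear system dominates $\cR'$. If $N=b+3$, then $\cR'\sim\cB$. If $N=4$ and $b=2$, then $\cR'$ is fibered in rational curves over a rational curve.
\end{proof}

\section{Moduli spaces}\label{s:moduli}

Let $\tG$ be the monodromy group of a fibration over $\P^1$, and let $\Gamma\subset\PSL_2(\Z)$ be its image, of index $\mu$. The $j$-map factors as $j_\Gamma\circ f$ through the compact modular curve $M=M_\Gamma$, which therefore has genus zero. The \emph{special points} of $M$ are the cusps and the $e_2+e_3$ elliptic points of orders $2$ and $3$. By the genus formula, their number $s$ satisfies
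$$6(s-2)=\mu+3e_2+2e_3.$$
In particular $s\ge3$. The normalizer of $\tG$ in $\SL_2(\Z)$ induces a finite group $H_\tG$ of automorphisms of $M$. It acts faithfully on the special points. It acts freely on the elliptic points, since $j_\Gamma$ is invariant and is unramified there.

Call $\tG$ \emph{even} if $-1\in\tG$, and \emph{odd} otherwise. An odd group has $e_2=0$ and has an elliptic modular surface $\cE_0\to M$ \cite{Sh}. Its singular fibers are ${\rm IV}^*$ at the elliptic points, ${\rm I}^*_n$ at the irregular cusps and ${\rm I}_n$ at the regular cusps. Let $t_0$ be the number of fibers of the first two kinds, and let $12r_0$ be the Euler characteristic of $\cE_0$. Adding the contributions of the fibers gives
\begin{equation}\label{e:r0}
2r_0=s+t_0-2.
\end{equation}

\begin{defn}
A cover $f\colon C\to M$ is \emph{standard} if its branch points outside the special points are simple and the following holds.
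\begin{itemize}
\item For even $\tG$: the ramification indices are $1$ or $m$ over an elliptic point of order $m$, and $1$ over a cusp.
\item For odd $\tG$: the indices are at most $3$ over an elliptic point, at most $2$ over an irregular cusp, and $1$ over a regular cusp.
\end{itemize}
We let $p_1,\dots,p_t$ be the special points over which $f$ ramifies. For even $\tG$, we let $k$ and $n$ be the total numbers of points of index $3$ and $2$ over them.
\end{defn}

The following description refines that of \cite[Section 3]{BPT}.

\begin{prop}\label{p:struct}
Every moduli space $\cF$ with monodromy $\tG$ is birational to $\cR_\ell/H$. Here $\cR$ is a Hurwitz space whose general member is standard, $H\subset H_\tG$ is its stabilizer, and $\cR_\ell$ parametrizes covers $f\in\cR$ together with an effective divisor of degree $\ell$ on $C$. We have
\begin{align}
d(s-4)+b+k+\ell&=2r-2 &&\text{for even }\tG,\label{e:even}\\
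\ell=0,\qquad d(r_0-2)+b&=r-2 &&\text{for odd }\tG.\label{e:odd}
\end{align}
The general $f\in\cR$ does not factor through $M_{\Gamma'}$ for any $\Gamma'\subsetneq\Gamma$.
\end{prop}

\begin{proof}
Let $\tG$ be even. Write $j_\Gamma=G_2^3/(G_2^3-27G_3^2)$, where the forms $G_2,G_3$ vanish to orders $(1,1)$ and $(1,2)$ at the elliptic points of orders $3$ and $2$, and have no other common zeros. Their degrees are $2(s-2)$ and $3(s-2)$. The minimal equations with $j=j_\Gamma\circ f$ are
$$g_2=T^2G_2(f)/R^2,\qquad g_3=T^3G_3(f)/R^3.$$
Here $T$ is any squarefree form of some degree $\ell$, and $R$ vanishes to order $\lfloor a/m\rfloor$ at each point of index $a$ over an elliptic point of order $m$. For standard $f$ we get
\begin{equation}\label{e:deg}
2r=d(s-2)-k-n+\ell,\qquad b=2d-2-2k-n,
\end{equation}
and hence \eqref{e:even}.

Let $\tG$ be odd, and let $G_2,G_3$ be the coefficients of $\cE_0$. A Jacobian fibration is determined by its functional and homological invariants \cite{Ko}. So a surface with monodromy $\tG$ is the minimal model of $f^*\cE_0$:
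$$g_2=G_2(f)/R^4,\qquad g_3=G_3(f)/R^6.$$
Now $R$ vanishes to order $\lfloor2a/3\rfloor$ over elliptic points and $\lfloor a/2\rfloor$ over irregular cusps. For standard $f$ both orders equal $a-1$. Thus $r=dr_0-(2d-2-b)$, which is \eqref{e:odd}.

By the Riemann existence theorem, $f$ can be deformed independently near each ramification point. Let $m$ be the order of an elliptic point, or let $m=2$ at an irregular cusp of an odd group. Split each point of index $a$ over it into $\lfloor a/m\rfloor$ points of index $m$ and a remainder. Keep the remainder as one point if $\tG$ is odd, and split it into unramified points if $\tG$ is even. Make all other branching simple and general, and move the zeros of $T$ off the special fibers.

In this deformation $R$ has constant degree and varies continuously. So we obtain a deformation in $U_r$. The monodromy group of a nearby surface lies in $\tG$ by construction, and it contains the monodromy group of the original surface. Hence it equals $\tG$.

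Consequently the surfaces with standard $f$ and general $T$ are dense among those with monodromy $\tG$. They fall into finitely many irreducible families indexed by $(\cR,\ell)$. In each family the configuration of singular fibers is constant, and so is the monodromy group. One of these families is dense in $\cF$.

Finally, $f$ is the period map, computed in an oriented basis in which the monodromy group is $\tG$. Such a basis is unique up to the normalizer. So two members of the family are isomorphic exactly when their data differ by $H$. A factorization through $M_{\Gamma'}$ would put the projective monodromy inside $\Gamma'$.
\end{proof}

Recall that a cover of $M$ branched only over elliptic points, with indices dividing their orders, is of the form $M_{\Gamma'}\to M$. We call such a cover \emph{modular}. Thus the general $f\in\cR$ factors through no modular cover of degree greater than one.

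\begin{lemm}\label{l:twist}
If $\tG$ is even and $d\ge3$, then $b\ge1$ and $\cF\sim\cR/H\times\P^\ell$.
\end{lemm}

\begin{proof}
If $b=0$, then $f$ itself is modular, which is impossible. Suppose that $f\phi=hf$, with $f$ general, $h\in H$ and $\phi$ an automorphism of $C$. The free branch points lie in distinct free $H$-orbits, so $h=1$. Then $\phi$ fixes the ramification point over each of them. If $\phi\ne1$, it follows that $C/\langle\phi\rangle\to M$ is modular, hence an isomorphism. Then $f$ is Galois with a simple branch point, so $d=2$. Thus $\phi=1$.

Therefore $C$ descends to a conic over $\C(\cR/H)$, and the generic fiber of $\cF\dashrightarrow\cR/H$ is birational to its $\ell$-th symmetric power. This power is a projective space if $\ell$ is even or if the conic has a divisor of odd degree. The pull-back of the special points has degree $ds$, and the ramified points in it form a divisor of degree $k+n$. If $\ell$ is odd, one of these degrees is odd by \eqref{e:deg}.
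\end{proof}

\section{Combinatorics}\label{s:comb}

\begin{defn}
A Hurwitz space is \emph{tetrahedral} if $t=3$, $b\in\{1,2\}$, the parts of $\lambda_1,\lambda_2$ are at most $3$, and those of $\lambda_3$ are at most $2$.
\end{defn}

\begin{lemm}\label{l:table}
A tetrahedral Hurwitz space is elementary, or else $b=2$ and, up to interchanging $\lambda_1$ and $\lambda_2$, it appears in the following table.
$$
\begin{array}{c|c|l|l|l}
&d&\lambda_1&\lambda_2&\lambda_3\\ \hline
T_1&11&(3^3,2)&(3^3,2)&(2^4,1^3)\\
T_2&9&(3^2,2,1)&(3^2,2,1)&(2^4,1)\\
T_3&13&(3^3,2^2)&(3^3,2^2)&(2^6,1)\\
T_4&8&(3^2,2)&(3^2,1^2)&(2^3,1^2)\\
T_5&10&(3^2,2^2)&(3^2,2^2)&(2^4,1^2)\\
T_6&6&(3,2,1)&(3,2,1)&(2^2,1^2)
\end{array}
$$
\end{lemm}

\begin{proof}
Write $\lambda_i=(3^{k_i},2^{n_i},1^{\alpha_i})$ for $i=1,2$, and $\lambda_3=(2^{n_3},1^\gamma)$ with $n_3\ge1$. Put $\alpha=\alpha_1+\alpha_2$ and $\nu=n_1+n_2+\alpha$. Comparing degrees gives
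$$n_1+\alpha_2\equiv n_2+\alpha_1\pmod3,$$
so $\nu\neq1$. By \eqref{e:rh}, $d=6(b+2)-2\nu-2\alpha-3\gamma$. Equivalently,
\begin{equation}\label{e:n3}
n_3+2\gamma=3b+6-\nu-\alpha.
\end{equation}
Substituting $k_1=(d-2n_1-\alpha_1)/3$, we find
\begin{align*}
N(2,3,2)&=k_1+\alpha_1+n_2+\alpha_2+\gamma\\
&=2b+4-\tfrac13(4n_1-n_2+2\alpha_1+\alpha_2).
\end{align*}

Assume that $\cR$ is not elementary. Then $N(3,3,2)=\nu+\gamma\ge5$. Also $N(2,3,2)$ and $N(3,2,2)$ are at least $b+4$, so
\begin{equation}\label{e:ineq}
4n_1-n_2+2\alpha_1+\alpha_2\le3b,\qquad 4n_2-n_1+2\alpha_2+\alpha_1\le3b.
\end{equation}
Adding these gives $\nu\le2b\le4$.

\emph{Case $\nu\le2$.} By Lemma~\ref{l:base}(2) we must have $N(3,3,1)=\nu+n_3\ge b+4$. For $\nu=0$, \eqref{e:n3} gives $n_3\le3b-4$, a contradiction. For $\nu=2$ it gives $\nu+n_3\le3b-\alpha$, with equality only if $\gamma=3$. Hence $b=2$, $\alpha=0$, $\gamma=3$ and $n_1=n_2=1$. This is $T_1$.

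\emph{Case $\nu=3$.} Here $b=2$, and we may assume $n_1+\alpha_2=3$. By \eqref{e:ineq}, $n_1\le1$. As $\gamma\ge2$, equation \eqref{e:n3} leaves $T_4$ and the two triples
$$(3^2),\ (3,1^3),\ (2^2,1^2)\qquad\text{and}\qquad(3,2),\ (3,1^2),\ (2,1^3).$$
These have $N(1,1,1)=5$ and $4$, so they are elementary.

\emph{Case $\nu=4$.} Here $b=2$, and both inequalities \eqref{e:ineq} are equalities. Subtracting gives $5(n_1-n_2)=\alpha_2-\alpha_1$, so $\lambda_1=\lambda_2$. By \eqref{e:n3}, $n_3+2\gamma=8-\alpha$ with $\gamma\ge1$. For $\alpha=0$ we get $T_3$, $T_5$ and $(3,2^2),(3,2^2),(2^2,1^3)$; the last has $N(2,2,1)=4$. For $\alpha=2$ we get $T_2$ and $T_6$. For $\alpha=4$ we get $(3,1^2),(3,1^2),(2^2,1)$, which has $N(1,1,1)=4$.
\end{proof}

In the next two lemmas $\cR$ and $H$ come from a moduli space with $r\le4$.

\begin{lemm}\label{l:odd}
Let $\tG$ be odd and $b\ge1$. If $b\ge3$, then $s\le4$ and $t\le1$. If $t\ge3$, then $\cR$ is tetrahedral.
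\end{lemm}

\begin{proof}
We have $d\ge2$, so \eqref{e:odd} gives $r_0\le2$. Note that $t\le t_0\le s$. If $r_0=1$, then $s+t_0=4$ by \eqref{e:r0}, so $s\le4$ and $t\le1$. If $r_0=2$, then $b\le2$ and $s+t_0=6$. In this case $t\ge3$ forces $t=s=3$, and one of the three points is a cusp.
\end{proof}

\begin{lemm}\label{l:even}
Let $\tG$ be even and $t\ge3$. If $b\le2$, then $\cR$ is elementary or tetrahedral. If $b\ge3$, then $t=3$. In that case write $\lambda_i=(a_i^{n_i},1^{\beta_i})$ with $a_i\in\{2,3\}$. After renumbering, one of the following holds:
\begin{enumerate}
\item[(i)] $H=1$ and $n_1+n_2+n_3\le b+3$;
\item[(ii)] $H=1$, $a_1=a_2=2$ and $\beta_1+\beta_2=2$;
\item[(iii)] $H=1$, $a_1=a_2=2$, $(\beta_1,\beta_2)=(1,3)$, and either $\beta_3>0$ or $\lambda_3=(3^3)$;
\item[(iv)] $H=1$, $a_1=a_2=2$, $\beta_1+\beta_2=4$, $\lambda_3=(3^2,1^2)$ and $b=4$;
\item[(v)] $H\subset\sC_3$, all three profiles equal $(2^{n_1},1^{\beta_1})$, and either $\beta_1=1$, or $n_1\le2$, or $\beta_1=2$ and $b\in\{5,6\}$.
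\end{enumerate}
\end{lemm}

\begin{proof}
We have $d\ge3$, hence $b\ge1$. Since there is a cusp, $s\ge t+1$. By \eqref{e:even}, $d(s-4)+b+k\le6$, so $s\le5$.

Let $s=5$. Then $d\le5$ and $b\le2$; for $d=3$ this follows from $k+n\ge3$. We have $N(1,\dots,1)=k+n=2d-2-b-k$. This is at most $b+3$ unless $b=1$, $k=0$ and $d\in\{4,5\}$. In these cases $\cR$ is tetrahedral if $t=3$. If $t=4$, the profiles are
$$(2^2),(2,1^2),(2,1^2),(2,1^2)\quad\text{or}\quad(2^2,1),(2^2,1),(2^2,1),(2,1^3).$$
They have $N(2,2,1,1)=4$ and $N(2,2,2,1)=4$ respectively, so they are elementary.

Let $s=4$. The $p_i$ are the three elliptic points, and $b+k\le6$. The group $H$ acts freely on them. So $H\subset\sC_3$, and $H=1$ unless the three profiles agree. If all $a_i=3$, then $b$ is even and $k\ge3$. Hence $b=2$ and $N(1,1,1)=k\le4$, so $\cR$ is elementary. Otherwise $\cR$ is tetrahedral when $b\le2$.

Assume now that $b\ge3$, so $k\le3$. If $a_1=a_2=2$, put $\beta=\beta_1+\beta_2$. This number is even. It is positive, since otherwise $f$ factors through a modular double cover.

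\emph{Orders $(2,3,3)$.} From $2n\le d$ and \eqref{e:deg} we get $3n\le b+2+2k$. If $k=2$, this gives $n\le b+1$. If $k=3$, then $b=3$ and $n\le3$. So (i) holds.

\emph{Orders $(2,2,3)$.} Here
$$n=b+2+2k-\beta,\qquad \beta_3=b+2-k-\beta/2.$$
If (i) and (ii) fail, then $4\le\beta\le3k-2$. For $k=2$ we get $\beta=4$ and $\beta_3=b-2\in\{1,2\}$. For $k=3$ we have $b=3$, and $\beta_3\ge0$ forces $\beta=4$ and $\beta_3=0$. As $\beta_1\equiv\beta_2\equiv d\pmod2$, these are cases (iii) and (iv).

\emph{Orders $(2,2,2)$.} Arrange $\beta_1\le\beta_2\le\beta_3$. These numbers have the same parity, and $n=3b+6-2\sum\beta_i$. Suppose they are not all equal and (i) fails. Then $\sum\beta_i\le b+1\le7$, so $(\beta_1,\beta_2)$ is $(0,2)$, $(1,1)$ or $(1,3)$. This gives (ii) or (iii). If they are all equal, then $b=n_1+2\beta_1-2\le6$, which gives (v).
\end{proof}

\section{General rationality results}\label{s:general}

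\begin{thm}[\cite{Kat}, \cite{BK}; see also {\cite[Theorem 2.2]{Ma}}]\label{t:kat}
The quotient of any linear representation of $\SL_2\times\gm^n$ is rational.
\end{thm}

An action is \emph{almost free} if its generic stabilizer is trivial. We use the \emph{no-name lemma} (see \cite{CS}): an equivariant vector bundle over an almost free $G$-variety is equivariantly trivial over a dense open subset.

Applying it to $\Hom(E,E')$ gives a variant. Suppose that the action on $X$ is almost free modulo its kernel, and that the kernel acts on bundles $E,E'$ through the same character. Then there is an equivariant map $E\to E'$ of maximal rank over a dense open subset. In particular, let $\PGL_2\times H$ act almost freely on $X$, and let $E$ be an $(\SL_2\times H)$-bundle of rank $v+1\ge2$ on which $-1$ acts by a scalar. Then, equivariantly,
\begin{equation}\label{e:noname}
\P(E)\sim X\times\P^v\qquad\text{or}\qquad\P(E)\sim X\times\P(V_1)\times\P^{v-1},
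\end{equation}
according as the scalar is $1$ or $-1$. The action on the last factor is trivial.

We write $\bN\subset\PGL_2$ for the normalizer of the diagonal torus, so that $\P(V_2)\sim\PGL_2/\bN$. The next lemma is well known; compare \cite{Ha} and \cite[Section 7]{BPT}.

\begin{lemm}\label{l:mono}
Let $V$ be a representation of $G$. The quotients $V/G$ and $\P(V)/G$ are rational if $G$ has a diagonalizable subgroup of index at most $2$, or if $G=\sA_4,\sS_4$ and $V$ is faithful. Moreover, $H\backslash\PGL_2/\sC_m$ is rational for every finite subgroup $H$ and every $m\ge1$.
\end{lemm}

\begin{proof}
In the first case $G$ is monomial in a basis of eigenvectors of the diagonalizable subgroup. The invariant field of that subgroup is generated by a lattice of monomials. A lattice with an involution is a direct sum of rank one lattices and rank two permutation lattices. So the remaining involution acts on suitable generators by $x\mapsto\pm x$, $x\mapsto c/x$ or $x\leftrightarrow y$. Each of these is linearizable, so the quotient is rational. For $\P(V)$, adjoin the scalars to $G$.

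In the second case $V$ has a faithful irreducible summand of dimension $3$. Both $V$ and $\P(V)$ are birationally vector bundles over the corresponding plane. The no-name lemma reduces the claim to a unirational surface.

In the last case a torus containing $\sC_m$ acts nontrivially on the quotient. Hence the quotient is birational to the product of $\P^1$ and a unirational surface.
\end{proof}

Quotients like those in the next proposition are studied in \cite[Section 7]{BPT}. The reduction to a Grassmannian in Case 3 is taken from there.

\begin{prop}\label{p:two}
A moduli space $\cF$ with $r\le4$ and $t\le2$ is rational.
\end{prop}

\begin{proof}
Place the $p_i$ among $0,\infty$ and write
$$f=c\prod_aP_a^a\Big/\prod_aQ_a^a,$$
with general forms $P_a,Q_a$ of prescribed degrees. This shows that $\cF$ is unirational, so we may assume $\dim\cF\ge3$.

\smallskip
{\bf Case 1.} \emph{$t=1$, or $t=2$ and $H=1$.} We may assume that $H$ fixes $0$ and $\infty$, so that it multiplies $c$ by roots of unity. Apply Theorem~\ref{t:kat} to the space of $(c^{|H|},P_a,Q_a,T)$. The torus rescales the forms and acts on $c$ by the compensating character.

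\smallskip
{\bf Case 2.} \emph{$t=2$ and $H\ne1$.} By Lemma~\ref{l:odd}, $\tG$ is even. So $H=\sS_2$ interchanges $0$ and $\infty$, and both profiles equal some $(m^e,1^\alpha)$. We have $\alpha\ge1$, since $f$ has no modular factor. Hence $d\ge3$, and by Lemma~\ref{l:twist} it suffices to treat $\cR/H$.

Put $G=\PGL_2\times\sS_2$, $Y_j=\P(V_j)^2$ and $Y=Y_e\times Y_\alpha$. Then $\cR/H\sim\P(E)/G$, where $E\to Y$ is the rank two bundle spanned by the numerator and denominator of $f$.

If $e=1$ or $\alpha=1$, move the two points of $Y_1$ to $0,\infty$. What remains of $G$, together with the scalings, has a diagonalizable subgroup of index $2$ and acts linearly on the coefficients. So Lemma~\ref{l:mono} applies. The same argument shows that $(Y_j\times Y_1)/G$ is rational for every $j$.

Let $e,\alpha\ge2$. Then $G$ acts almost freely on $Y$, and we use \eqref{e:noname}. For odd $d$ we get $(Y\times\P(V_1))/G$. Move the last point to $\infty$ and the barycenter of the other points to $0$. This leaves a linear action of $\gm\times\sS_2$ on the coefficients of monic polynomials, with rational quotient.

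For even $d$ it suffices to show that $Y/G$ is rational, and by symmetry we may assume $e\ge\alpha$. If $e=2$, then $Y/\PGL_2$ parametrizes a plane with a conic and four points. Fixing the points identifies it with the $\P^5$ of conics, on which $\sS_2$ acts linearly.

If $e\ge3$, then $G$ acts almost freely on $Y_e$. Let $C$ be the tautological conic over the quadratic extension $\C(Y_e)^{\PGL_2}$ of $\C(Y_e)^G$. The generic fiber of $Y/G\to Y_e/G$ is the Weil restriction of $\Sym^\alpha C$. If $e$ or $\alpha$ is odd, then $\Sym^\alpha C\sim C\times\P^{\alpha-1}$, so
$$Y/G\sim(Y_e\times Y_1)/G\times\P^{2\alpha-2}.$$
If both are even, the generic fiber is rational, so
$$Y/G\sim(Y_e\times\P(V_2))/G\times\P^{2\alpha-2}\sim Y_e/(\bN\times\sS_2)\times\P^{2\alpha-2}.$$
Setting the two middle coefficients equal to $1$ makes the last action linear, and Lemma~\ref{l:mono} applies.

\smallskip
{\bf Case 3.} \emph{$t=0$.} For even $\tG$ we have $d(s-2)+\ell=2r\le8$. For odd $\tG$ we have $d\ge3$, $s\le4$ and $\ell=0$.

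If $d=1$, then $\cF\sim\P(V_\ell)/H$ and $s\le7$, so $H\neq\sA_5$. If $H=\sA_4$ or $\sS_4$, its orbits have even size. Then $s$ and $\ell$ are even, and $V_\ell$ is a faithful representation of $H$. In all cases Lemma~\ref{l:mono} applies.

If $d=2$, then $\ell$ is even and positive. Writing $f=g(x^2)$ with $g\in\PGL_2$ gives
$$\cF\sim(\PGL_2\times\P(V_\ell))/(H\times\bN),\qquad \P(V_\ell)\sim\bigoplus_{j=1}^{\ell/2}W_j,$$
where $W_j=\langle x^j,x^{-j}\rangle$. The action on $\PGL_2\times W_1$ is almost free, so we may discard the other $W_j$. The involution $x\mapsto-x$ acts only on $W_1$, and $W_1/\pm1$ is birationally a line bundle over $\P(W_1)$. So we may replace $W_1$ by $\P(W_1)$. On this line $\bN/\pm1$ has a dense orbit with stabilizer of order $2$. We arrive at $H\backslash\PGL_2/\sC_2$, which is rational.

If $d\ge3$, then $s\le4$, so $H$ is cyclic, dihedral or $\sA_4$. It suffices to treat $\cR/H$. Let $\cS$ be the tautological bundle on $\Gr=\Gr(2,V_d)$. Then $\cR$ is birational to the quotient by $\PGL_2$ of the bundle of bases of $\cS$ up to scalar, and $H$ changes the basis. The Wronskian map $\Gr\to\P(V_{2d-2})$ is finite and surjective. Hence $\PGL_2$ acts almost freely on $\Gr$ when $d\ge4$.

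For even $d$, the no-name lemma and Lemma~\ref{l:mono} give
$$\cR/H\sim\Gr/\PGL_2\times H\backslash\PGL_2\sim\Gr/\PGL_2\times\P^3\sim\Gr/\bN\times\P^1.$$
The group $\bN$ fixes $\langle x^d,y^d\rangle$ and acts linearly on an affine chart around it. So this quotient is rational.

For odd $d$ we have, equivariantly over $\Gr$, $\P(\cS)\sim\Gr\times\P(V_1)$. If $d\ge5$, this is \eqref{e:noname}. If $d=3$, send a member $F$ of a pencil with Wronskian $W$ to $F(\partial_y,-\partial_x)W\in V_1$. This is an isomorphism for the pencil $\langle x^2y,xy^2\rangle$, hence for a general pencil. It follows that $\cR/H\sim\Gr/H$. The irreducible representations of the binary group of $H$ on which $-1$ acts nontrivially have dimension at most $2$. So $H$ fixes a point of $\Gr$ and acts linearly on a chart around it. Apply Lemma~\ref{l:mono}.
\end{proof}

\section{Special rationality results}\label{s:special}

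In this section $t=3$.

\begin{nota}\label{n:double}
Take $(p_1,p_2,p_3)=(2,-2,\infty)$, and suppose that $\lambda_1$ or $\lambda_2$ has an odd part. Write $f=\varphi+\varphi^{-1}$. Then $\varphi$ is a function of degree $d$ on the double cover $Y\to C$ branched at the points of odd index over $p_1,p_2$. The covering involution $\iota$ satisfies $\iota^*\varphi=\varphi^{-1}$.

At a fixed point of $\iota$ we have $\varphi=1$ or $-1$, according as the point lies over $p_1$ or $p_2$. There $\varphi$ has the same ramification index as $f$. The zero divisor $D$ of $\varphi$ has multiplicities $\lambda_3$ and determines $\varphi$ up to sign. Isomorphism classes of covers $f$ correspond to isomorphism classes of triples $(Y,\iota,\varphi)$.
\end{nota}

\begin{lemm}\label{l:T123}
The Hurwitz spaces of types $T_1,T_2,T_3$ are rational.
\end{lemm}

\begin{proof}
For the signature $(3,3,2)$ we have $N=5$, so $\cR'\sim\cB$ and $S\simeq{\mathbb F}_1$. The monodromy of the frame contains elements of orders $2$ and $3$, so it is not cyclic. Flip all points of exponent $2/3$. Their number is even, so the new surface is again ${\mathbb F}_1$. Now apply Lemma~\ref{l:minimal} and \eqref{e:rh}.

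For $T_1$ the new profiles are $(3^2,1),(3^2,1),(2^2,1^3)$. The flips commute with renumbering the three exceptional points over $p_3$. So $\cR$ is birational to a Hurwitz space with these profiles. That space is elementary, since $N(3,3,1)=4$.

For $T_2$ and $T_3$ the new profiles are $(3,1^2),(3,1^2),(2^2,1)$. It suffices to parametrize such covers together with a numbering of their exceptional points. Put the triple points at $0,\infty$ and the unramified point of the third fiber at $-1$. With $(p_1,p_2,p_3)=(0,\infty,1)$ we have $f=-x^3q_2/q_1$, where the quadratic polynomials $q_i$ are defined by
$$(1+x)(1+c_1x+c_2x^2)^2=q_1+x^3q_2.$$
Their discriminants are $1-4c_1-8c_2$ and $c_2^3(c_2-4c_1-8)$. Numbering the roots amounts to choosing $u,v$ with
$$u^2=1-4c_1-8c_2,\qquad c_2v^2=c_2-4c_1-8.$$
These equations are linear in $c_1,c_2$ and express them rationally in $u,v$.
\end{proof}

\begin{lemm}\label{l:T45}
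The Hurwitz spaces of types $T_4,T_5$ are rational.
\end{lemm}

\begin{proof}
After renumbering, the profiles are
$$(3^2,2^a),\qquad(2^{a+2},1^2),\qquad(3,3,a,a),\qquad\text{with } a\in\{1,2\}.$$
In Notations~\ref{n:double}, $Y$ has genus one. Take one of the triple points over $p_1$ as the origin $O$. The other is a point $\tau$ of order two. Write $D=3A+aB$ with $\deg A=\deg B=2$.

The divisor $\varphi^{-1}(1)$ sums to $\tau$ in the group law, hence so does $D$. Therefore $A$ and $B$ sum to $\tau+a\xi$ and $-3\xi$, for a unique $\xi\in Y$. We obtain a map from $\cR$ to the moduli surface $\cK$ of triples $(Y,\tau,\xi)$. It does not depend on which triple point is the origin. Write
$$Y\colon\ y^2=x^3+px^2+qx,\qquad\tau=(0,0).$$
Scaling so that $x(\xi)=1$ shows that $\cK$ is rational, with coordinates $p,q$.

Over a point of $\cK$, the divisors $A,B$ move in two pencils, and
$$\varphi=\varphi_0\,(h_A/\iota^*h_A)^3(h_B/\iota^*h_B)^a.$$
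Here $\varphi_0$ is fixed, and $h_A,h_B$ run through two-dimensional spaces of functions. The only closed conditions are the vanishing of $d\varphi/\varphi$ at $O$ and at $\tau$. Each is an equation of bidegree $(1,1)$ on $|A|\times|B|$. The curves contained in the solution set are rational, and there is at most one of each bidegree. Hence $\cR$ is rational if its image in $\cK$ is a point or a rational curve.

This applies when $2\xi$ or $3\xi$ lies in $\langle\tau\rangle$ identically on $\cR$. Indeed, $\langle\tau,\xi\rangle$ is then $\Z/2$, $\Z/4$, $(\Z/2)^2$ or $\Z/6$, and the corresponding modular curves have genus zero.

Otherwise, for general $f$, the divisor $A$ is cut out by a line $y=\mu_Ax+\nu_A$ through the fixed point $(x_A,y_A)=-\tau-a\xi$. Similarly $B$ is cut out by a line through $(x_B,y_B)=3\xi$. The numbers $x_A,x_B,\nu_A,\nu_B$ are nonzero. Take $h_A=y-\mu_Ax-\nu_A$, and use the local parameter $x/y$ at both $O$ and $\tau$. The logarithmic derivative of $h_A/\iota^*h_A$ is $-2\mu_A$ at $O$ and $-2q/\nu_A$ at $\tau$. Since $\mu_A=(y_A-\nu_A)/x_A$, the two conditions become
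$$\frac{3\nu_A}{x_A}+\frac{a\nu_B}{x_B}=\kappa,\qquad\frac{3q}{\nu_A}+\frac{aq}{\nu_B}=\kappa',$$
where $\kappa,\kappa'$ do not depend on $A,B$. Translation by $\tau$ is $(x,y)\mapsto(q/x,-qy/x^2)$. It replaces $f$ by an isomorphic cover, and $(\nu_A,\nu_B)$ by $(qx_A/\nu_A,qx_B/\nu_B)$. Thus $\kappa=\kappa'$.

If $\kappa\ne0$, eliminating $\nu_B$ gives
$$3\kappa\Big(\frac1{\nu_A}+\frac{\nu_A}{qx_A}\Big)=\frac{\kappa^2}q+\frac9{x_A}-\frac{a^2}{x_B}.$$
The two solutions are interchanged by the translation, so the fiber of $\cR\to\cK$ is a single point. If this holds for general $f$, then $\cR\sim\cK$.

If $\kappa=0$ for general $f$, the equations give $9x_B=a^2x_A$, that is, $9\,x(3\xi)\,x(a\xi)=a^2q$. Put
$$X=x(2\xi)=\frac{(1-q)^2}{4(1+p+q)}.$$
Then $X\neq0,1,\infty$, the pair $(X,q)$ determines $p$, and the addition formula gives $x(3\xi)=(X-q)^2/(X-1)^2$. So the image of $\cR$ lies on the curve
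$$9(X-q)^2=q(X-1)^2\quad(a=1),\qquad 9X(X-q)^2=4q(X-1)^2\quad(a=2).$$
The first is parametrized by $q=e^2$, $3(X-e^2)=e(X-1)$. The second is parametrized by $q=Xe^2$, $3X(1-e^2)=2e(X-1)$. Both are rational.
\end{proof}

\begin{lemm}\label{l:T6}
The Hurwitz spaces of type $T_6$ are rational.
\end{lemm}

\begin{proof}
Take $(p_1,p_2,p_3)=(0,\infty,1)$, and put the double points over $1$ at $0,\infty$. With $(w_1,w_2,w_3)=(3,2,1)$, write
$$f=\prod_{i=1}^3\Big(\frac{x-c_iu_i}{x-c_i/u_i}\Big)^{w_i},\qquad L_i=w_i(u_i-u_i^{-1})\neq0.$$
After changing the signs of $c_3,u_3$ if necessary, the conditions at $0$ and $\infty$ are
$$u_1^3u_2^2u_3=1,\qquad\sum L_ic_i=0,\qquad\sum L_i/c_i=0.$$
Up to scaling $x$, the cover is determined by $u_1,u_2$ and $\rho=c_1/c_2$. Eliminating $c_3$ gives $L_3^2=L_1^2+L_2^2+L_1L_2(\rho+\rho^{-1})$. So $u_1,u_2$ are algebraically independent on every component, and
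$$\Big(\frac{\rho+1}{\rho-1}\Big)^2=\frac{L_3^2-(L_1-L_2)^2}{L_3^2-(L_1+L_2)^2}.$$

Put $v=u_1u_2$, $X=v+v^{-1}$, $e_j=u_1v^j-u_1^{-1}v^{-j}$ and $Z=e_1/e_0$. The recursion $e_{j+1}+e_{j-1}=Xe_j$ gives
$$(L_1:L_2:L_3)=(3e_0:-2e_{-1}:-e_2)=(3:2(Z-X):1-XZ).$$
With this normalization, $L_3+L_1\pm L_2=(2\pm Z)(2\mp X)$. Hence the function $\Theta=\frac{\rho+1}{\rho-1}\cdot\frac{v-1}{v+1}$ satisfies
$$\Theta^2=\frac{Z-2}{Z+2}\cdot\frac{X(Z+2)+2-2Z}{X(Z-2)+2+2Z}.$$
Thus $X\in\C(Z,\Theta)$. A general pair $(Z,\Theta)$ therefore determines $(u_1,u_2,\rho)$ up to simultaneous inversion and up to $(u_1,u_2)\mapsto(-u_1,-u_2)$. These correspond to the substitutions $x\mapsto1/x$ and $x\mapsto-x$. So the $(Z,\Theta)$-plane dominates $\cR$.
\end{proof}

\begin{lemm}\label{l:high}
In cases {\rm(i)--(iv)} of Lemma~\ref{l:even}, $\cR$ is rational.
\end{lemm}

\begin{proof}
(i) A cover is given by a relation $F_1+F_2+F_3=0$ in $V_d$, where $F_i$ is divisible by $A_i^{a_i}$ for a form $A_i$ of degree $n_i$. For fixed $A_i$ these conditions are linear. Proposition~\ref{p:linear}, with $G=1$, shows that the $A_i$ are general. Hence
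\begin{equation}\label{e:PE}
\cR\sim\P(E)/\PGL_2
\end{equation}
for a vector bundle $E$ on an open subset of $X=\prod\P(V_{n_i})$. As all $n_i\ge1$, the action on $X$ is almost free. Apply \eqref{e:noname} and Theorem~\ref{t:kat}.

In (ii) and (iii) we use Notations~\ref{n:double}, with $D=a_3A+B$, $\deg A=n_3$ and $\deg B=\beta_3$.

(ii) Here $Y=\P^1$ and $\iota(u)=-u$. We have $\varphi=\pm F(u)/F(-u)$, where $F$ is an equation of $D$, and $A,B$ are arbitrary. So $\cR$ is birational to the quotient of $\P(V_{n_3})\times\P(V_{\beta_3})$ by $\gm$ if $\beta_1=\beta_2=1$, and by $\bN$ otherwise. Apply Lemma~\ref{l:mono}.

(iii) Here $Y$ is an elliptic curve, whose origin $O$ is the fixed point of $\iota$ over $p_1$. The values of $\varphi$ at the four fixed points are as prescribed exactly when $D$ sums to zero. If $\beta_3>0$, choose in turn the pair $(Y,\xi)$, a divisor $A$ with sum $\xi$, and $B\in|dO-a_3A|$. This exhibits $\cR$ birationally as a tower of projectivized vector bundles over the rational surface $M_{1,2}$.

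If $\lambda_3=(3^3)$, then $3\xi=0$. We have $\xi\ne0$, since otherwise $\varphi$ is a cube and $f$ factors through a modular cover of degree $3$. So $\cR$ is birationally a $\P^2$-bundle over $X_1(3)$.

(iv) Take $(p_1,p_2,p_3)=(0,\infty,1)$ with $\beta_1\ge2$, and put the triple points at $0,\infty$. Write $f=q_1A_1^2/(q_2A_2^2)$ with $\deg q_i=\beta_i$. Let $u$ and $v$ be the ratios of the first, respectively last, coefficients of $A_2$ and $A_1$. The equations $f(0)=f(\infty)=1$ express the extreme coefficients of $q_1$ through $u,v,q_2$. Let $X$ be the vector space whose coordinates are $u$, $v$, the coefficients of $q_2$ and the other coefficients of $q_1$.

The remaining conditions say that $A_2/A_1$ has the same $2$-jet as a given branch of $\sqrt{q_1/q_2}$, at $0$ and at $\infty$. They are linear in $(A_1,A_2)$. Proposition~\ref{p:linear} applies, with $N(2,2,1)=6$ and $b=4$. So the point of $X$ is general, and the solutions form a bundle $E$ of rank two.

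Let $G$ be generated by the monomial substitutions of the two variables and by the rescalings of $q_i,A_i$ which preserve $f$. Then $\cR\sim E/G$. The generic stabilizer of $X$ acts trivially on $X$ and multiplies $A_1,A_2$ by the same scalar. By the no-name lemma we may replace $E$ by $X\oplus\C^2$, where $G$ acts on $\C^2$ as on the two extreme coefficients of $A_1$. Now Lemma~\ref{l:mono} applies.
\end{proof}

\begin{lemm}\label{l:sym}
In case {\rm(v)} of Lemma~\ref{l:even}, $\cR/H$ is rational.
\end{lemm}

\begin{proof}
We prove this for every $H$-stable Hurwitz space with the stated profiles and $b\ge3$. If $n_1=1$ or $\beta_1=1$, then $N(1,1,1)=3$ or $N(2,2,2)=3$. The frame has no automorphisms. So $\cR$ is open in a linear system, on which $H$ acts through automorphisms of $S$. The quotient is rational by Lemma~\ref{l:mono}.

Let $n_1=2$. Then \eqref{e:PE} holds with $X=\P(V_2)^3$, and $H$ permutes the $F_i$ cyclically. By \eqref{e:noname} it suffices to treat the quotients of $X$ and of $X\times\P(V_1)$. The space $X/\PGL_2$ parametrizes a plane with three points and a conic. Taking the points as coordinate vertices, we have the unique normal form
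$$\sum c_ix_i^2+x_1x_2+x_2x_3+x_3x_1,$$
and $H$ permutes the $c_i$. Likewise $(X\times\P(V_1))/\PGL_2$ is birational to the $\P^4$ of conics through $(1:1:1)$. In both cases $H$ acts linearly, so the quotients are rational.

Finally let $\beta_1=2$ and $b\in\{5,6\}$. Use the signature $(2,2,2)$, for which $N=6$ and $\sigma^2=b-4$. Elements of $H$ lift to $P$, so $H$ acts on frames. Let $K$ be the function field of the image of $\cB$ in the space of frames modulo renumbering and $H$. The general object of this space has no automorphisms: six general points have none, and no nontrivial element of $\sD_2$ fixes all the $\zeta_j$. Hence $S\to C$ descends to $K$. By Proposition~\ref{p:linear}, $\C(\cR/H)$ is the function field of the Severi--Brauer variety $|\sigma|$ over $K$. We now use Lemma~\ref{l:minimal}.

If $b=5$, then $S$ is a form of ${\mathbb F}_1$. Contracting the negative section gives a form of $\P^2$ with a rational point, and $|\sigma|$ is the dual plane. So $|\sigma|\simeq\P^2_K$. The negative sections identify $K$ with $\C(\cR^{(3)}/H)$, where $\cR^{(3)}$ has $\beta_1=2$ and $b=3$. This space has $n_1=1$, so $K$ is rational.

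If $b=6$, then $S$ is a form of $\P^1\times\P^1$, and $\sigma$ has bidegree $(1,1)$. Flip all six points. This is defined over $K$ and gives another form of $\P^1\times\P^1$. Its sections of self-intersection $0$ are parametrized by a conic $Q$ over $K$. We have $K(Q)=\C(\cR^{(4)}/H)$, where $\cR^{(4)}$ has $\beta_1=2$ and $b=4$. This space has $n_1=2$, so $K(Q)$ is rational.

On $S$ these sections form a pencil through the six centers of the transformation. Their class is $\sigma+2\Phi$, where $\Phi$ is the class of a fiber. The class $2\Phi$ is represented by a divisor over $K$. So $Q$, $|\sigma+2\Phi|$ and $|\sigma|$ have the same Brauer class. Therefore $|\sigma|\sim Q\times\P^2$ over $K$, and $\cR/H$ is rational.
\end{proof}

\section{Rationality of moduli}\label{s:rat}

\begin{thm}
Every moduli space of Jacobian elliptic surfaces over $\P^1$ with fixed monodromy group and Euler characteristic at most $48$ is rational.
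\end{thm}

\begin{proof}
Write $\cF\sim\cR_\ell/H$ as in Proposition~\ref{p:struct}. If $t\le2$, apply Proposition~\ref{p:two}. If $t\ge3$, then $d\ge3$, and by Lemma~\ref{l:twist} it suffices to show that $\cR/H$ is rational. This is clear for $b=0$.

For $b=1,2$, the space $\cR$ is elementary or tetrahedral, by Lemmas~\ref{l:odd} and~\ref{l:even}. It is rational by Corollary~\ref{c:elem} and Lemmas~\ref{l:table}, \ref{l:T123}, \ref{l:T45} and~\ref{l:T6}. Hence so is $\cR/H$.

For $b\ge3$, the group $\tG$ is even by Lemma~\ref{l:odd}. The five cases of Lemma~\ref{l:even} are covered by Lemmas~\ref{l:high} and~\ref{l:sym}.
\end{proof}

\section{Nonrational moduli spaces}\label{s:nonrat}

Let $E$ be an elliptic curve and let $d\ge3$ be odd. Consider covers $g\colon Y\to E$ of degree $d$, with $Y$ of genus two. Such a cover is \emph{normalized} if it factors through no isogeny of degree greater than one, and if it maps three Weierstrass points to the origin and one to each point of order two.

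\begin{thm}[Kani \cite{Kan}]\label{t:kani}
The normalized covers of $E$ of degree $d$ have a moduli space, which is isomorphic to a dense open subset of $X(d)$.
\end{thm}

Let the generators of $\PSL_2(\Z)=\Z/3*\Z/2$ act on six letters by $(123)(456)$ and $(34)$. Let $\Gamma$ be the stabilizer of a letter, and $\tG$ its preimage in $\SL_2(\Z)$. The product of the two permutations is a $6$-cycle. So $M=M_\Gamma$ has one cusp, $e_2=4$, $e_3=0$ and genus zero.

\begin{thm}\label{t:nonrat}
For every $r$ and every odd $d$ with $3\le d\le2r-3$, there is a moduli space with monodromy $\tG$ and Euler characteristic $12r$ which is birational to $X(d)\times\P^{2r-3-d}$.
\end{thm}

\begin{proof}
Let $E\to M=E/\pm1$ be the double cover branched at the four elliptic points. Let $g\colon Y\to E$ be a general normalized cover, and $\iota$ the hyperelliptic involution. The map $g+g\iota$ factors through $\P^1$ and vanishes at a Weierstrass point, so $g\iota=-g$. Thus $g$ descends to a cover $f\colon Y/\iota\to M$, from which it is recovered by base change.

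Only finitely many covers of degree $d$ are unramified outside $E[2]$. So the two ramification points of $g$ are interchanged by $\iota$ and do not lie over $E[2]$. Therefore $f$ is standard, with $b=1$. It has three unramified points over one elliptic point, and one over each of the others. By Theorem~\ref{t:kani} these covers are dense in a Hurwitz space $\cR\sim X(d)$. The stabilizer $H$ fixes the distinguished elliptic point, so $H=1$.

Put $\ell=2r-3-d$, and consider the family of elliptic surfaces attached to $(\cR,\ell)$ in the proof of Proposition~\ref{p:struct}. By \eqref{e:even} they have Euler characteristic $12r$. Let $\Gamma'\subset\Gamma$ be their projective monodromy group. Then $f$ factors through $M_{\Gamma'}\to M$. This cover has odd degree, is unramified over the cusp, and has indices at most $2$ over the elliptic points. Its pull-back to $E$ is a connected unramified cover through which $g$ factors. Hence $\Gamma'=\Gamma$. The monodromy group contains an element of order $4$, so it contains $-1$ and equals $\tG$.

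Our family has dimension $1+\ell=2r-2-d$ and lies in some moduli space $\cF$ with monodromy $\tG$. The degree of the $j$-map can only drop under specialization. So the general member of $\cF$ has $\deg f=d'\ge d$. By \eqref{e:even}, with $s=5$ and $k=0$, we have $\dim\cF=2r-2-d'$. Hence $d'=d$, and our family is dense in $\cF$. Lemma~\ref{l:twist} gives $\cF\sim X(d)\times\P^\ell$.
\end{proof}

For $r\ge5$, take $d=2r-3\ge7$. The moduli space is then a curve of geometric genus
$$1+\frac{d^2(d-6)}{24}\prod_{p\mid d}(1-p^{-2})\ \ge\ 3.$$
This completes the proof of the Theorem. The Corollary follows by applying Faltings' theorem \cite{Fa} to this curve.

\begin{thebibliography}{99}

\bibitem{BK} F. Bogomolov, P. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem{BPT} F. Bogomolov, T. Petrov, Yu. Tschinkel, \emph{Rationality of moduli of elliptic fibrations with fixed monodromy}, Geom. Funct. Anal. \textbf{12} (2002), 1105--1160; arXiv:math/0205124.

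\bibitem{BT} F. Bogomolov, Yu. Tschinkel, \emph{Monodromy of elliptic surfaces}, arXiv:math/0002168.

\bibitem{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, arXiv:math/0507154.

\bibitem{Do} C. Doran, \emph{Algebraic and geometric isomonodromic deformations}, J. Differential Geom. \textbf{59} (2001), 33--85.

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Ha} G. K. Haeuslein, \emph{On the invariants of finite groups having an abelian normal subgroup of prime index}, J. London Math. Soc. (2) \textbf{3} (1971), 355--360.

\bibitem{HL} K. Hulek, M. L\"onne, \emph{Moduli of elliptic K3 surfaces: monodromy and Shimada root lattice strata}, with an appendix by M. Kirschmer, arXiv:2101.12689.

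\bibitem{Kan} E. Kani, \emph{Hurwitz spaces of genus 2 covers of an elliptic curve}, Collect. Math. \textbf{54} (2003), 1--51.

\bibitem{Kat} P. Katsylo, \emph{Rationality of fields of invariants of reducible representations of $\SL_2$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 80--83.

\bibitem{Ki} A. Kitaev, \emph{Grothendieck's dessins d'enfants, their deformations, and algebraic solutions of the sixth Painlev\'e and Gauss hypergeometric equations}, Algebra i Analiz \textbf{17} (2005), no. 1.

\bibitem{Kl} R. Kloosterman, \emph{Higher Noether--Lefschetz loci of elliptic surfaces}, J. Differential Geom. \textbf{76} (2007), 293--316.

\bibitem{Ko} K. Kodaira, \emph{On compact analytic surfaces II}, Ann. of Math. \textbf{77} (1963), 563--626.

\bibitem{Ma} S. Ma, \emph{Rationality of the moduli spaces of 2-elementary K3 surfaces}, arXiv:1110.5110.

\bibitem{Sh} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

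\end{thebibliography}

\end{document}
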